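\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hd}{\widehat{d}}

\title{A sharp Cohen--Lyndon theorem for group theoretic Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sun proved that sufficiently deep Dehn fillings of weakly hyperbolically embedded subgroups have the Cohen--Lyndon property. We replace both hypotheses, hyperbolicity and depth, by one explicit condition: no non-trivial element of a filling subgroup appears at a corner of a geodesic quadrilateral in the coned-off Cayley graph. Triangles do not suffice, and the version of the condition for actions on graphs is necessary as well as sufficient. We also prove the Cohen--Lyndon property for $L$-spinning families under the strong projection axioms as soon as $L>4\theta$, and show that it can fail for $L=3\theta$.
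\end{abstract}

\section{Introduction}

\paragraph{1.1 Group theoretic Dehn fillings.}
Attaching a solid torus to a boundary torus of a $3$-manifold kills a normal subgroup of a peripheral subgroup of its fundamental group. The same operation makes sense for any group $G$, any family of subgroups $\{H_\lambda\}_{\lambda\in\Lambda}$ and any normal subgroups $N_\lambda\lhd H_\lambda$. Write $\mathcal N=\bigcup_\lambda N_\lambda$, and let $\nc{\mathcal N}$ be its normal closure in $G$. The quotient $G/\nc{\mathcal N}$ is called a \textit{Dehn filling} of $G$. Algebraic versions of Thurston's hyperbolic Dehn filling theorem were proved by Osin \cite{Osin} and Groves--Manning \cite{GM} for relatively hyperbolic groups, and by Dahmani--Guirardel--Osin \cite{DGO} for weakly hyperbolically embedded subgroups (see Section \ref{sec.rel} for the terminology).

\paragraph{1.2 The Cohen--Lyndon property.}
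We are interested in the kernel of a filling. Following \cite{Sun}, the triple $(G,\{H_\lambda\},\{N_\lambda\})$ is said to have the \textit{Cohen--Lyndon property} if one can choose left transversals $T_\lambda$ of $H_\lambda\nc{\mathcal N}$ in $G$ so that
$$\nc{\mathcal N}=\prod^{\ast}_{\lambda\in\Lambda,\ t\in T_\lambda}tN_\lambda t^{-1}.$$
Cohen and Lyndon \cite{CL} discovered this structure for maximal cyclic subgroups of free groups. Groves--Manning--Sisto \cite{GMS} established it for deep fillings of relatively hyperbolic groups, and Sun proved the following general statement.

\begin{theorem}[{\cite[Theorem 5.1]{Sun}}]\label{thm.sun}
If $\{H_\lambda\}\hookrightarrow_{wh}(G,X)$, then $(G,\{H_\lambda\},\{N_\lambda\})$ has the Cohen--Lyndon property whenever the subgroups $N_\lambda\lhd H_\lambda$ are sufficiently deep.
\end{theorem}

The property gives an excision theorem for the cohomology of the filling \cite{PS}; see \cite{FFS} for a recent application. It is also known under non-metric small cancellation conditions \cite{AD}. Clay--Mangahas--Margalit \cite{CMM} proved the corresponding theorem for spinning families on projection complexes, and Bestvina--Dickmann--Domat--Kwak--Patel--Stark \cite{BDDKPS} unified it with the theory of very rotating families of \cite{DGO}.

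\paragraph{1.3 Motivation: a question on depth.}
These general theorems all require a constant to be large. The proof of Theorem \ref{thm.sun} needs depth greater than $24D$, and a remark in \cite{Sun} announces that $4D$ is enough. Here $D$ is an unspecified constant, obtained from hyperbolicity, which controls polygons with arbitrarily many sides. For spinning families with projection constant $\theta$, the sufficient value quoted in \cite{BDDKPS} is $1000\theta$.

\begin{question}\label{question}
Which elements does $N_\lambda$ really have to avoid, and how much hyperbolicity is needed?
\end{question}

We show that it is enough to avoid the elements that occur at corners of geodesic quadrilaterals, that no hyperbolicity assumption is needed, and that the number of sides cannot be lowered.

\section{Main results}

\paragraph{2.1 A Cohen--Lyndon theorem without hyperbolicity.}
By a \textit{metric graph} we mean a connected simplicial graph whose edges have positive lengths, such that only finitely many numbers below any given bound occur as edge lengths. The graph need not be locally finite.

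\begin{definition}
Let $v$ be a vertex of a metric graph. A \textit{geodesic $n$-gon at $v$} is a closed path $[v,x_1][x_1,x_2]\cdots[x_{n-1},v]$, made of geodesics between vertices, which visits $v$ only at its two ends. In particular $x_i\ne v$. The sides may overlap and the $x_i$ may coincide. The \textit{turn} of the polygon is the pair $(a,b)$ of neighbors of $v$ through which it leaves and returns.
\end{definition}

Suppose that $G$ is generated by a set $X$ together with the subgroups $H_\lambda$. The \textit{coned-off Cayley graph} $\hG$ has vertex set $G\sqcup\bigsqcup_\lambda G/H_\lambda$. Each $g\in G$ is joined to $gx$, for $x\in X\setminus\{1\}$, by an edge of length $1$, and to each \textit{cone vertex} $gH_\lambda$ by an edge of length $1/2$. The neighbors of the cone vertex $H_\lambda$ are the elements of $H_\lambda$, so we may define a subset of $H_\lambda$ by
$$\mathcal F_\lambda=\{a^{-1}b\mid (a,b)\text{ is the turn of a geodesic quadrilateral at }H_\lambda\}\setminus\{1\}.$$

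\begin{theorem}\label{thm.cayley}
Let $G$ be any group generated by a set $X$ and a family of subgroups $\{H_\lambda\}$. If $N_\lambda\lhd H_\lambda$ and $N_\lambda\cap\mathcal F_\lambda=\emptyset$ for all $\lambda$, then $(G,\{H_\lambda\},\{N_\lambda\})$ has the Cohen--Lyndon property, and $H_\lambda\cap\nc{\mathcal N}=N_\lambda$ for all $\lambda$.
\end{theorem}

Hyperbolicity serves only to bound the sets $\mathcal F_\lambda$ in the relative metrics $\hd_\lambda$. This gives Theorem \ref{thm.sun} with an explicit depth.

\begin{corollary}\label{cor.delta}
Suppose that geodesic triangles in $\hG$ are $\delta$-slim, where $\delta\geqslant1$. If $\hd_\lambda(1,n)>16\delta$ for all $\lambda$ and all $n\in N_\lambda\setminus\{1\}$, then the conclusions of Theorem \ref{thm.cayley} hold.
\end{corollary}

Our construction also proves the bound $4D$ announced in \cite{Sun}; see Proposition \ref{prop.4D}.

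\paragraph{2.2 A necessary and sufficient condition.}
Theorem \ref{thm.cayley} is a special case of a characterization of the Cohen--Lyndon property.

\begin{definition}
Let a group $K$ act on a non-empty set $V$. In this paper a \textit{rotating family} is a family of subgroups $\{R_v\}_{v\in V}$ which generates $K$, such that $R_v$ fixes $v$ and $R_{gv}=gR_vg^{-1}$ for all $g\in K$ and $v\in V$. We call the family \textit{Cohen--Lyndon} if $R_v$ is the full stabilizer of $v$ for every $v$, and $K=\prod^\ast_{u\in O}R_u$ for some set $O\subset V$ that meets every orbit exactly once.
\end{definition}

\begin{theorem}\label{thm.main}
A rotating family $\{R_v\}_{v\in V}$ is Cohen--Lyndon if and only if the $K$-set $V$ embeds in the vertex set of a metric graph $Y$, on which $K$ acts by length-preserving automorphisms, so that the following holds.
\begin{enumerate}
\item[\textup{(Q)}] For $v\in V$, no geodesic quadrilateral at $v$ has a turn of the form $(a,ra)$ with $r\in R_v\setminus\{1\}$.
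\end{enumerate}
\end{theorem}

The substance is the sufficiency of (Q). It has the following numerical form.

\begin{corollary}\label{cor.theta}
Let $\{R_v\}_{v\in V}$ be a rotating family on an invariant set of vertices of a metric $K$-graph. For $v\in V$, let $\rho_v$ be a pseudometric on the neighbors of $v$, and suppose that $\rho_v(a,b)\leqslant\theta_v$ for the turn $(a,b)$ of every geodesic triangle at $v$. If $\rho_v(a,ra)>2\theta_v$ for all $v$, all $a$ and all $r\in R_v\setminus\{1\}$, then the family is Cohen--Lyndon.
\end{corollary}

These statements are sharp, already for a hyperbolically embedded cyclic subgroup.

\begin{proposition}\label{prop.sharp}
Theorems \ref{thm.cayley} and \ref{thm.main} become false if quadrilaterals are replaced by triangles. Corollary \ref{cor.theta} becomes false if $>2\theta_v$ is replaced by $\geqslant2\theta_v$, even when every $\theta_v$ equals $1$.
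\end{proposition}

Condition (Q) also reaches fillings that destroy relative hyperbolicity. For the cusp of the modular group it detects exactly the fillings with the Cohen--Lyndon property, including the one with virtually abelian infinite quotient (Example \ref{ex.six}).

\paragraph{2.3 Spinning families.}
Suppose that we are given metric spaces $C_v$, $v\in V$, and non-empty subsets $\pi_v(x)\subset C_v$ for $x\in V\setminus\{v\}$, and that $K$ preserves these data. Put $d_v(x,y)=\operatorname{diam}(\pi_v(x)\cup\pi_v(y))$. The \textit{projection axioms} \cite{BBF} with constant $\theta>0$ are:
\begin{enumerate}
\item[(P1)] $d_v(x,x)\leqslant\theta$;
\item[(P2)] if $d_v(x,y)>\theta$, then $d_x(v,y)\leqslant\theta$;
\item[(P3)] for all $x,y$, only finitely many $v$ satisfy $d_v(x,y)>\theta$.
\end{enumerate}
In the \textit{strong projection axioms} \cite{BBFS}, (P2) is replaced by:
\begin{enumerate}
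\item[(P2+)] if $d_v(x,y)>\theta$, then $d_x(v,z)=d_x(y,z)$ for all $z\ne x$.
\end{enumerate}
A rotating family is \textit{$L$-spinning} if $d_v(x,rx)\geqslant L$ for all $x\ne v$ and $r\in R_v\setminus\{1\}$.

\begin{theorem}\label{thm.spin}
\begin{enumerate}
\item[\textup{(a)}] Under the strong projection axioms, every $L$-spinning family with $L>4\theta$ is Cohen--Lyndon.
\item[\textup{(b)}] Under the projection axioms, the same is true for $L>46\theta$.
\item[\textup{(c)}] There is a $3\theta$-spinning family which satisfies the strong projection axioms and is not Cohen--Lyndon.
\end{enumerate}
\end{theorem}

We do not know whether (a) holds for $3\theta<L\leqslant4\theta$, and we do not claim that the constants $46$ and $16$ are optimal.

\paragraph{2.4 Organization of the paper.}
Section \ref{sec.prelim} contains three elementary lemmas. Section \ref{sec.trans} constructs the orbit representatives, and Section \ref{sec.proof} proves Theorem \ref{thm.main} and its consequences. Spinning families are treated in Section \ref{sec.spin} and the examples in Section \ref{sec.ex}.

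Several ideas are borrowed. Transversals made of shortest, prefix closed representatives are used in \cite{Sun}. Rotating families, and the idea of enlarging a subgroup layer by layer, come from the windmills of \cite{Gromov,DGO,CMM}. Mapping a Bass--Serre tree to the space and proving injectivity along paths is close in spirit to \cite{BDDKPS}. The main new point is the argument of Section \ref{sec.proof}, which proves injectivity from (Q) alone.

\section{Preliminaries}\label{sec.prelim}

\subsection{Relative metrics}\label{sec.rel}
Let $\Gamma$ be the Cayley graph of $G$ over the alphabet $X\sqcup\bigsqcup_\lambda H_\lambda$. For $a,b\in H_\lambda$, the \textit{relative distance} $\hd_\lambda(a,b)\in[0,\infty]$ is the least length of a path from $a$ to $b$ in $\Gamma$ that uses no $H_\lambda$-labeled edge between elements of $H_\lambda$. An $H_\mu$-labeled edge of $\Gamma$ corresponds to a passage through a cone vertex of $\hG$. Hence $\hd_\lambda(a,b)$ is also the least length of a path from $a$ to $b$ in $\hG$ that avoids the cone vertex $H_\lambda$.

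One writes $\{H_\lambda\}\hookrightarrow_{wh}(G,X)$ if $\Gamma$, or equivalently the quasi-isometric graph $\hG$, is hyperbolic. The family is \textit{hyperbolically embedded} if moreover all $\hd_\lambda$-balls are finite. A filling has \textit{depth greater than $C$} if $\hd_\lambda(1,n)>C$ for all $\lambda$ and $n\in N_\lambda\setminus\{1\}$. ``Sufficiently deep'' means of depth greater than some constant independent of the $N_\lambda$.

The next estimate is standard; we prove it to obtain the constant.

\begin{lemma}\label{lem.delta}
Suppose that triangles in $\hG$ are $\delta$-slim, with $\delta\geqslant1$. The turn $(a,b)$ of a geodesic triangle at $v=H_\lambda$ satisfies $\hd_\lambda(a,b)\leqslant8\delta$.
\end{lemma}

\begin{proof}
Let the sides be $\alpha=[v,x]$, $\beta=[v,y]$ and $\gamma=[x,y]$, with $a\in\alpha$ and $b\in\beta$. Put $s=\delta+1/4$, and let $p\in\alpha$ be the point at distance $\min\{s,d(v,x)\}$ from $v$. Then $p$ is joined to a point $p'\in\beta\cup\gamma$ by a path of length at most $\delta$ avoiding $v$. Indeed, either $p=x\in\gamma$, or $d(v,p)>\delta$ and slimness applies. Define $q\in\beta$ and $q'\in\alpha\cup\gamma$ in the same way.

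If $p'\in\beta$, the path through $a,p,p',b$ avoids $v$ and has length at most $(s-\frac12)+\delta+(s+\delta)=4\delta$. The case $q'\in\alpha$ is symmetric. Otherwise $p',q'\in\gamma$, and $d(p',q')\leqslant2s+2\delta$. The path through $a,p,p',q',q,b$ then avoids $v$ and has length at most $2(s-\frac12)+2\delta+(2s+2\delta)=8\delta$.
\end{proof}

\subsection{Fillings as rotating families}
Given a filling, let $K=\nc{\mathcal N}$ act on $V=\bigsqcup_\lambda G/H_\lambda$, and put $R_{gH_\lambda}=gN_\lambda g^{-1}$. This is a rotating family.

\begin{lemma}\label{lem.dict}
This family is Cohen--Lyndon if and only if $(G,\{H_\lambda\},\{N_\lambda\})$ has the Cohen--Lyndon property and $H_\lambda\cap K=N_\lambda$ for all $\lambda$.
\end{lemma}

\begin{proof}
Since $K$ is normal, the $K$-stabilizer of $gH_\lambda$ is $g(H_\lambda\cap K)g^{-1}$, and the $K$-orbits in $G/H_\lambda$ correspond to the left cosets of $H_\lambda K$. So sets of orbit representatives in $G/H_\lambda$ are exactly the sets $\{tH_\lambda\mid t\in T_\lambda\}$, where $T_\lambda$ is a left transversal of $H_\lambda K$.
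\end{proof}

\subsection{Separating vertices}
In a metric graph only finitely many numbers below a given bound occur as lengths of edge paths. Thus any two vertices are joined by a geodesic, and we can argue by induction on distances. We say that a vertex $p\notin\{x,y\}$ \textit{separates} $x$ from $y$ if it lies on every geodesic from $x$ to $y$.

\begin{lemma}\label{lem.sep}
If two distinct vertices both separate $z$ from $b$, then one of them separates the other from $b$.
\end{lemma}

\begin{proof}
They lie on a common geodesic from $z$ to $b$, so we may call them $p,q$ with $d(z,p)<d(z,q)$. A geodesic $[z,p]$ followed by an arbitrary geodesic $[p,b]$ is a geodesic, and therefore contains $q$. As $q\notin[z,p]$, we get $q\in[p,b]$.
\end{proof}

\section{Construction of the transversals}\label{sec.trans}

In this section $K$ acts on a metric graph $Y$, and $\{R_v\}$ is a rotating family on the set of all vertices of $Y$. Condition (Q) is not assumed. Fix a vertex $o$.

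Let $t$ run through the lengths of edge paths in increasing order. We define sets of vertices $O_t$, starting with $O_0=\{o\}$. Write
$$K_t=\langle R_u\mid u\in O_s,\ s<t\rangle,\qquad S_t=\{y\mid d(K_to,y)=t\}.$$

\begin{lemma}\label{lem.trans}
The sets $O_t$ can be chosen with the following properties.
\begin{enumerate}
\item[\textup{(T1)}] $O_t$ is a set of representatives of the $K_t$-orbits in $S_t$.
\item[\textup{(T2)}] If $t>0$, each $y\in O_t$ is joined to a vertex $y^-\in O_s$, with $s<t$, by an edge of length $t-s$.
\item[\textup{(T3)}] Every vertex $y$ with $d(o,y)\leqslant t$ lies in $K_tO_s$ for some $s\leqslant t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that (T1) and (T2) imply $d(o,y)=t$ for $y\in O_t$. The case $t=0$ is trivial. Assume the three properties below $t$.

A $K_t$-orbit in $S_t$ contains a vertex $y$ with $d(o,y)=t$. Let $w$ be the vertex preceding $y$ on a geodesic from $o$, and put $s=d(o,w)$. By (T3), $gw\in O_{s'}$ for some $g\in K_s\leqslant K_t$ and $s'\leqslant s$. Then
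$$t\leqslant d(o,gy)\leqslant s'+(t-s),$$
so $s'=s$. We choose $gy$ as the representative of the orbit and put $(gy)^-=gw$. This gives (T1) and (T2).

Now let $d(o,y)\leqslant t$. Either $y\in S_t=K_tO_t$, or some $K_t$-translate of $y$ is at distance less than $t$ from $o$. In both cases (T3) follows.
\end{proof}

Let $O=\bigcup_tO_t$. The edges from $y$ to $y^-$ form a tree $T\subset Y$ with vertex set $O$. Consider the abstract free product
$$F=\prod^\ast_{u\in O}R_u$$
and the natural homomorphism $\varphi\colon F\to K$. Regard $F$ as the fundamental group of a tree of groups over $T$ with trivial edge groups, and let $\widetilde T$ be the Bass--Serre tree \cite{Serre}. Thus $T\subset\widetilde T$ is a strict fundamental domain for $F$, the stabilizer of $u\in O$ is $R_u$, and edge stabilizers are trivial. The inclusion $T\subset Y$ extends to a $\varphi$-equivariant simplicial map
$$f\colon\widetilde T\to Y.$$

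A vertex of $\widetilde T$ has \textit{height} $t$ if its projection to $T$ lies in $O_t$. Adjacent vertices have different heights, and all descending edges at a vertex have the same projection to $T$. A path is \textit{monotone} if the height is monotone along it.

\begin{lemma}\label{lem.tree}
\begin{enumerate}
\item[\textup{(a)}] The map $f$ is surjective on vertices, and $\varphi$ is surjective.
\item[\textup{(b)}] The image under $f$ of a monotone path is a geodesic.
\item[\textup{(c)}] If two distinct edges at a vertex $p$ have the same projection to $T$, then $f$ sends their other endpoints to $a$ and $ra$, for some vertex $a$ and some $r\in R_{f(p)}\setminus\{1\}$.
\item[\textup{(d)}] Suppose that the ends of a path in $\widetilde T$ have the same image under $f$, and that all interior vertices of the path are strictly lower than its higher end. Then the ends have the same projection to $T$.
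\end{enumerate}
\end{lemma}

\begin{proof}
Each $K_t$ is contained in $\varphi(F)$. By (T3), every vertex $v$ of $Y$ lies in $\varphi(F)O$, and hence $R_v\leqslant\varphi(F)$. This is (a). In (c), the two edges differ by a non-trivial element of the stabilizer of $p$, which $\varphi$ maps isomorphically onto $R_{f(p)}$.

If $e,e'$ are edges of $T$, and $ge,g'e'$ meet at a vertex that projects to $u$, then $g^{-1}g'\in R_u$. Consequently, if the first edge of a path lies in $T$ and all its interior vertices have height less than $t$, then its last vertex is $gy'$ with $y'\in O$ and $\varphi(g)\in K_t$.

For (b), extend the path down to height $0$, and translate it so that its top edge lies in $T$, with top vertex $y\in O_t$. Its image has length $t$ and joins $y$ to $K_to$. Since $y\in S_t$, the image is a geodesic.

For (d), start the path at its higher end, and translate it so that its first edge lies in $T$ and its first vertex is $y\in O_t$. Then $y=\varphi(g)y'$ with $\varphi(g)\in K_t$, where $y'\in O_{t'}$ is the projection of the other end and $t'\leqslant t$. Hence $t=d(K_to,y)\leqslant t'$. So $t'=t$, and $y'=y$ by (T1).
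\end{proof}

\section{Main theorem and its proof}\label{sec.proof}

Keep the notation of Section \ref{sec.trans}. Suppose first that $f$ is injective on vertices. Then $\ker\varphi$ fixes $o$, so it lies in $R_o$ and is trivial. By Lemma \ref{lem.tree}(a), $\varphi$ is an isomorphism and $f$ is an equivariant bijection on vertices. The family is then Cohen--Lyndon, with representatives $O$.

Suppose instead that $f$ is not injective on vertices. Among the paths in $\widetilde T$ whose ends are distinct and have the same image, choose a path $\omega$ with the fewest edges. Let $z$ be the common image of its ends. By minimality,
\begin{equation}\label{eq.emb}
\text{the ends are the only two vertices of $\omega$ with the same image under $f$.}
\end{equation}
Let $p_1,\dots,p_k$, with $k\geqslant0$, be the images of the interior local maxima of the height along $\omega$. Let $b_0,\dots,b_k$ be the images of the local minima, where an end of $\omega$ counts as a local minimum if it is lower than its neighbor. By Lemma \ref{lem.tree}(b), $f(\omega)$ is a closed path with corners
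$$z,\ b_0,\ p_1,\ b_1,\ \dots,\ p_k,\ b_k,\ z$$
and geodesic sides. Its first and last sides may be trivial. By Lemma \ref{lem.tree}(c), the two sides at $p_i$ leave it through vertices of the form $a$ and $ra$, with $r\in R_{p_i}\setminus\{1\}$.

\begin{proposition}\label{prop.inj}
If \textup{(Q)} holds at every vertex of $Y$, then $f$ is injective on vertices.
\end{proposition}

\begin{proof}
Suppose not, and take $\omega$ as above.

\textit{Case 1: $k=0$.} By Lemma \ref{lem.tree}(d), the ends of $\omega$ have the same projection to $T$, and so the same height. Thus $\omega$ consists of two non-trivial paths descending from its ends to its lowest vertex, and these have the same projection to $T$. By Lemma \ref{lem.tree}(c), their images are geodesics from $b_0$ to $z$ that leave $b_0$ through $a$ and $ra$, with $r\in R_{b_0}\setminus\{1\}$. They form a geodesic quadrilateral at $b_0$ whose other three corners equal $z$. This contradicts (Q).

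\textit{Case 2: $k\geqslant1$.} By \eqref{eq.emb}, $p_i\ne z$. If some geodesics $[b_{i-1},z]$ and $[z,b_i]$ both avoided $p_i$, then together with the two sides of $f(\omega)$ at $p_i$ they would form a quadrilateral forbidden by (Q). Hence
\begin{equation}\label{eq.alt}
p_i\text{ separates $z$ from $b_{i-1}$ or from $b_i$,}\qquad 1\leqslant i\leqslant k.
\end{equation}
The first side of $f(\omega)$ is a geodesic from $z$ to $b_0$, and it avoids $p_1$ by \eqref{eq.emb}. So $p_1$ separates $z$ from $b_1$. In the same way the last side shows that $p_k$ does not separate $z$ from $b_k$.

Let $i$ be the largest index such that $p_i$ separates $z$ from $b_i$. Then $i<k$, and by \eqref{eq.alt} the vertex $p_{i+1}$ also separates $z$ from $b_i$. By Lemma \ref{lem.sep}, either $p_i$ lies on the side $[b_i,p_{i+1}]$ of $f(\omega)$, or $p_{i+1}$ lies on the side $[p_i,b_i]$. Both contradict \eqref{eq.emb}.
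\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Assume (Q). Put $R_v=\{1\}$ at the vertices outside $V$, where (Q) then holds vacuously. By Proposition \ref{prop.inj} the extended family is Cohen--Lyndon. So is the original family, with representatives $O\cap V$.

Conversely, suppose that the family is Cohen--Lyndon with representatives $O$. Let $Y$ have vertex set $K\sqcup V$, and join $g\in K$ to $gu$ by an edge of length $1$ for every $u\in O$. This is a Bass--Serre tree of the free product $\prod^\ast_{u\in O}R_u$. In a tree every turn has the form $(a,a)$. The neighbors of $v\in V$ have trivial stabilizers, so (Q) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.cayley}]
Let $K=\nc{\mathcal N}$ act on $\hG$, and let $V$ be the set of cone vertices. A quadrilateral violating (Q) can be translated by $G$ to a quadrilateral at some $H_\lambda$ with turn $(a,na)$, where $a\in H_\lambda$ and $n\in N_\lambda\setminus\{1\}$. Then $a^{-1}na\in N_\lambda\cap\mathcal F_\lambda$, contrary to the hypothesis. Now apply Theorem \ref{thm.main} and Lemma \ref{lem.dict}.
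\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor.delta} and \ref{cor.theta}]
Consider a geodesic quadrilateral at $v$ with turn $(a,b)$. A geodesic from $v$ to the opposite corner cuts it into two geodesic triangles at $v$, with turns $(a,c)$ and $(c,b)$. In Corollary \ref{cor.theta} this gives $\rho_v(a,b)\leqslant2\theta_v$, and (Q) follows. In Corollary \ref{cor.delta} it gives $\hd_\lambda(1,h)\leqslant16\delta$ for all $h\in\mathcal F_\lambda$, by Lemma \ref{lem.delta}.
\end{proof}

We finish this section with the bound announced in \cite{Sun}, which is not used elsewhere in the paper. Let $\{H_\lambda\}\hookrightarrow_{wh}(G,X)$. We need two facts from \cite[Proposition 4.14 and Theorem 7.15]{DGO}, in the form recorded in \cite[Section 3.3]{Sun}. There is $D>0$ such that, in any $n$-gon of $\Gamma$ with $(2,0)$-quasi-geodesic sides, the sides that are isolated components have total relative length at most $Dn$. Moreover, depth greater than $4D$ implies $H_\lambda\cap\nc{\mathcal N}=N_\lambda$.

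\begin{proposition}\label{prop.4D}
Every filling of depth greater than $4D$ has the Cohen--Lyndon property.
\end{proposition}

\begin{proof}
Consider a closed path in $\hG$ with $n$ geodesic sides. Call a corner $v$ \textit{heavy} if it is visited only once, between vertices $a$ and $ra$ with $r\in R_v\setminus\{1\}$. In $\Gamma$, a heavy corner becomes an isolated component of relative length greater than $4D$. At any other corner that is a cone vertex, append the resulting edge of $\Gamma$, if any, to the incoming side. That side ends at a nearest point of the coset, so it remains a $(2,0)$-quasi-geodesic. If there are $m\geqslant1$ heavy corners, we get $4Dm<D(n+m)$. Hence $n>3m$.

Run the construction with $Y=\hG$, with trivial groups at the vertices in $G$, and suppose that $\omega$ exists. The path $f(\omega)$ has at most $2k+2$ sides and at least $k$ heavy corners, so $k\leqslant1$.

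Suppose that $k=1$ and that the local maximum is at least as high as both ends. The route along $f(\omega)$ from $b_0$ to $b_1$ through $z$ is then no longer than the route through $p_1$. So some geodesic $[b_0,b_1]$ avoids $p_1$. This gives a triangle with a heavy corner, which is impossible.

In the remaining cases Lemma \ref{lem.tree}(d) applies. The two end edges of $\omega$ then have the same projection to $T$, so their images differ by an element of the $K$-stabilizer of $z$, which is $R_z$. If these images are distinct, then $z$ is heavy too, and $2k+2>3(k+1)$ is absurd. If they coincide, then $\omega$ has two edges by \eqref{eq.emb}. Lemma \ref{lem.tree}(c) then gives a non-trivial element fixing a neighbor of a cone vertex, which is also impossible. Thus $f$ is injective on vertices, and Lemma \ref{lem.dict} completes the proof.
\end{proof}

\section{Spinning families}\label{sec.spin}

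We prove Theorem \ref{thm.spin}(a) and (b). Assume the strong projection axioms and $L>4\theta$. For $x,y\ne v$, put $a_v(x,y)=0$ if the functions $d_v(x,\cdot)$ and $d_v(y,\cdot)$ are equal, and $a_v(x,y)=\max\{1,\lceil d_v(x,y)/\theta\rceil\}$ otherwise. The $a_v$ form an invariant family of pseudometrics with values in $\{0,1,2,\dots,\infty\}$. By (P1), $a_v(x,y)\geqslant2$ if and only if $d_v(x,y)>\theta$. Hence $a_v(x,rx)\geqslant5$ for $r\in R_v\setminus\{1\}$, and (P2+) reads
\begin{equation}\label{eq.S}
a_v(x,y)\geqslant2\quad\Longrightarrow\quad a_x(v,y)=a_y(v,x)=0.
\end{equation}
By (P3), the sets
$$J(x,y)=\{v\mid a_v(x,y)\geqslant2\}\quad\text{and}\quad I(x,y)=\{v\mid a_v(x,y)\geqslant3\}$$
are finite. The next lemma is a form of the concatenation property of standard paths \cite{BBFS,BDDKPS}.

\begin{lemma}\label{lem.concat}
Let $u\in J(x,y)$. Then $a_v(u,y)=0$ for $v\in J(x,u)$, and $a_v(x,u)=0$ for $v\in J(u,y)$. Moreover,
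$$J(x,u)\cup J(u,y)\subset J(x,y)\setminus\{u\},\qquad I(x,u)\cup I(u,y)=I(x,y)\setminus\{u\}.$$
\end{lemma}

\begin{proof}
Let $v\in J(x,u)$. By \eqref{eq.S}, $a_u(v,x)=0$, so $a_u(v,y)\geqslant2$. Hence $v\ne y$ and $a_v(u,y)=0$, and so $a_v(x,y)=a_v(x,u)$. The case $v\in J(u,y)$ is symmetric. It remains to note that, by the triangle inequality, every $v\in I(x,y)\setminus\{u\}$ lies in $J(x,u)$ or in $J(u,y)$.
\end{proof}

Fix $o\in V$. A \textit{direction at $v$} is a class of points of $V\setminus\{v\}$ at $a_v$-distance zero from each other. The group $R_v$ acts freely on directions. Choose one direction in each orbit; if $v\ne o$, choose one that minimizes $a_v(o,\cdot)$. Let $D_v$ be the union of the chosen directions, and put
$$Z_v=V\setminus(D_v\cup\{v\}),\qquad O=V\setminus\bigcup_{v\in V}Z_v.$$
If $v\ne o$ and $y\in Z_v$, then $a_v(o,ry)\leqslant a_v(o,y)$ for some $r\in R_v\setminus\{1\}$, and these two numbers add up to at least $5$. Thus
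\begin{equation}\label{eq.Z}
v\ne o,\ y\in Z_v\quad\Longrightarrow\quad v\in I(o,y).
\end{equation}
In particular $o\in O$.

\begin{lemma}\label{lem.part}
Every $y\in V\setminus O$ lies in $Z_u$ for exactly one $u\in O$.
\end{lemma}

\begin{proof}
Let $y\in Z_u\cap Z_v$ with $u\ne v$. If $u=o$, then $a_o(v,y)=0$ by \eqref{eq.Z} and \eqref{eq.S}, so $v\in Z_o$. The case $v=o$ is symmetric. Otherwise $u,v\in I(o,y)$, and by Lemma \ref{lem.concat} either $v\in I(o,u)$ or $v\in I(u,y)$. In the first case $a_v(u,y)=0$ and $u\in Z_v$. In the second, $a_u(v,y)=0$ and $v\in Z_u$. So $u$ and $v$ are never both in $O$.

For existence we may assume $y\notin Z_o$. Choose $u$ with $y\in Z_u$ and $|I(o,u)|$ minimal. Since $a_o(u,y)=0$, we have $u\notin Z_o$. If $u\in Z_w$ with $w\ne o$, then $w\in I(o,u)$. Lemma \ref{lem.concat} then gives $y\in Z_w$ and $|I(o,w)|<|I(o,u)|$, a contradiction. So $u\in O$.
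\end{proof}

Let $F=\prod^\ast_{u\in O}R_u$ act on $V$ through $K$. For $u\in O$, every non-trivial element of $R_u$ maps $D_u$ into $Z_u$. By Lemma \ref{lem.part}, $D_u$ contains $v$ and $Z_v$ for every $v\in O\setminus\{u\}$. Hence a non-empty reduced word of $F$ whose last letter is not in $R_w$, where $w\in O$, sends $w$ into one of the sets $Z_u$. Therefore
\begin{equation}\label{eq.pp}
g\in F,\ w\in O,\ gw\in O\quad\Longrightarrow\quad g\in R_w.
\end{equation}
It remains to show that $W=FO$ is all of $V$. Call $y\in V$ \textit{taut} if $a_v(o,ry)\geqslant2$ for all $v\in I(o,y)$ and all $r\in R_v$.

\begin{lemma}\label{lem.taut}
Every taut point lies in $W$.
\end{lemma}

\begin{proof}
Suppose that $y_0\notin W$ is taut. The group $R_o$ preserves tautness, so we may assume $y_0\in D_o$. Given $y_i\notin W$, take $u_i\in O$ with $y_i\in Z_{u_i}$, and take $r_i\in R_{u_i}$ such that $y_{i+1}=r_iy_i\in D_{u_i}$.

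Assume inductively that $y_i$ is taut and lies in $D_o$. Then $u_i\in I(o,y_i)$ by \eqref{eq.Z}, and $u_i\in J(o,y_{i+1})$ by tautness. By Lemma \ref{lem.concat},
$$I(o,y_{i+1})\subset I(o,u_i)\cup\{u_i\}\cup r_iI(u_i,y_i).$$
At $v\in I(o,u_i)\cup\{o\}$, the points $y_i$, $y_{i+1}$ and $u_i$ have the same direction. At $u_i$, the points $y_i$ and $y_{i+1}$ are in the same $R_{u_i}$-orbit. For $v\in I(u_i,y_i)$, the points $o$ and $u_i$ have the same direction both at $v$ and at $r_iv$. So $r_i$ carries the directions of $o$ and $y_i$ at $v$ to the directions of $o$ and $y_{i+1}$ at $r_iv$. It follows that $y_{i+1}$ is taut.

Since $u_i\in O$, it also follows that $y_{i+1}\in D_v$ for all $v\in I(o,u_i)\cup\{o,u_i\}$. This completes the induction and shows that $u_{i+1}\in I(u_i,y_{i+1})$. By Lemma \ref{lem.concat},
$$|I(u_{i+1},y_{i+1})|<|I(u_i,y_{i+1})|=|I(u_i,y_i)|$$
for every $i$, which is impossible.
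\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.spin}\textup{(a)} and \textup{(b)}]
Suppose that $W\ne V$. Choose $u\in W$ and $y\notin W$ with $|J(u,y)|$ minimal. If $v\in J(u,y)$, then one of the pairs $(u,v)$, $(v,y)$ contradicts minimality, by Lemma \ref{lem.concat}. So $J(u,y)=\emptyset$. Translating by $F$, we may assume that $u\in O$ and $y\in D_u$.

Let $v\in I(o,y)$ and $r\in R_v\setminus\{1\}$. If $v=u$, then $a_v(o,ry)\geqslant a_v(o,y)\geqslant3$ by the choice of $D_u$. If $v\ne u$, then $u\in D_v$ and so $ru\in Z_v$. By \eqref{eq.Z},
$$a_v(o,ry)\geqslant a_v(o,ru)-a_v(u,y)\geqslant3-1=2.$$
Thus $y$ is taut, contradicting Lemma \ref{lem.taut}.

Hence $FO=V$, and $F\to K$ is surjective. By \eqref{eq.pp} its kernel lies in $R_o$ and is trivial, $O$ meets each orbit once, and each $w\in O$ has stabilizer $R_w$. This proves (a).

For (b), we use \cite[Theorem 4.1]{BBFS}; see also \cite[Section 2]{BDDKPS}. It replaces data satisfying the projection axioms with constant $\theta$, equivariantly, by data satisfying the strong axioms with constant $11\theta$, and it changes each $d_v(x,y)$ by at most $2\theta$. Since $L-2\theta>4\cdot11\theta$, part (a) applies.
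\end{proof}

\section{Sharpness}\label{sec.ex}

Let $G=PSL_2(\mathbb Z)$, generated by $\sigma\colon z\mapsto-1/z$ and $\tau\colon z\mapsto z+1$, and let $H=\langle\tau\rangle$. Then $G$ is hyperbolic relative to $H$. It acts on the Farey triangulation, whose vertex set is $G/H=\mathbb Q\cup\{\infty\}$.

The quotient $G/\nc{\tau^k}$ is the $(2,3,k)$ triangle group. For $k=5$ it is the rotation group of the icosahedron, and $\nc{\tau^5}$ is the fundamental group of the icosahedron with its $12$ vertices removed. This group is free of rank $11$, whereas the Cohen--Lyndon property would make it free of rank $12$. So the property fails for $(G,H,\langle\tau^5\rangle)$. It fails in the same way for $k=2,3,4$, and it fails for $k=1$ because $G$ is not cyclic.

\begin{proof}[Proof of Proposition \ref{prop.sharp}]
Take $X=\{\sigma\}$. Since $G$ acts simply transitively on the oriented edges of the Farey graph, $\hG$ is that graph with every edge given length $2$ and subdivided. Label the neighbors of $\infty$ by the integers to which they lead. Removing $\infty$ and an integer $m$ disconnects the part of the graph to the left of $m$ from the part to the right.

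Consider a geodesic triangle at $\infty$ with corners $x,y$ and turn $(i,j)$, and suppose that $j-i\geqslant5$. All integers are at distance $2$ from $\infty$, so a geodesic from $\infty$ contains at most one of them. Hence $x$ lies to the left of $i+1$ and $y$ lies to the right of $j-1$. The side $[x,y]$ avoids $\infty$, so it passes through $i+1,i+2,\dots,j-1$. Its portion from $i+1$ to $j-1$ has length at least $6$, although these points are at distance at most $4$. This is a contradiction.

So every turn $(i,j)$ of a triangle at $\infty$ has $|i-j|\leqslant4$, and $N=\langle\tau^5\rangle$ satisfies the hypotheses of Theorems \ref{thm.cayley} and \ref{thm.main} with triangles in place of quadrilaterals. Now transport the metric $\rho_\infty(i,j)=\lceil|i-j|/4\rceil$ to all cone vertices. We may take $\theta_v=1$, and non-trivial rotations have displacement at least $2$. This proves the last assertion.
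\end{proof}

\begin{example}\label{ex.six}
Make every Farey triangle a unit equilateral Euclidean triangle. The triangles are glued in the pattern of a tree, so the resulting complex is CAT(0) \cite[Chapter II.11]{BH}, and its vertex links are lines. Let $Y$ be the graph whose edges are the geodesic segments that join two vertices and contain no other vertex. Their lengths are square roots of integers, so $Y$ is a metric graph. Its geodesics are those of the complex.

If $v\notin[x,y]$, the directions from $v$ to $x$ and to $y$ are at distance less than $\pi$ in the link. So the turn of a quadrilateral has angle less than $2\pi$. The element $\tau^k$ translates the link of $\infty$ by $k\pi/3$. Thus (Q) holds for all $k\geqslant6$, which is exactly the range of positive $k$ with the Cohen--Lyndon property. For $k=6$ the quotient is virtually $\mathbb Z^2$. Here (Q) reduces to the familiar $2\pi$ condition for rotations of CAT(0) spaces; compare \cite{Gromov}.
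\end{example}

\begin{proof}[Proof of Theorem \ref{thm.spin}\textup{(c)}]
Let $K=\nc{\tau^5}$ and $V=G/H$, with the conjugates of $\langle\tau^5\rangle$ as rotating family. We have seen that it is not Cohen--Lyndon.

Any $m$ faces of the icosahedron have at least $3m/5\geqslant m/2$ vertices between them. By Hall's marriage theorem we can mark one corner of each face so that each vertex carries at most two marks. Lift the marks to the Farey triangulation.

For $\varepsilon>0$, map $V$ to $\mathbb C$ so that one fixed edge goes to $[0,1]$ and
$$z_2-z_0=(1+i\varepsilon)(z_1-z_0)$$
whenever $z_0,z_1,z_2$ are the images of the vertices of a triangle, in positive order, with $z_0$ marked. This determines the map, since the dual graph is a tree. The image of each vertex is a rational function of $i\varepsilon$ with real coefficients. Pull back the Euclidean metric to each triangle. Then $K$ acts by similarities. Every finite edge-connected union of triangles is CAT(0), and is convex in any larger such union. As $\varepsilon\to0$, marked angles tend to $0$ and unmarked angles tend to $\pi/2$.

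Let $\alpha_v^\varepsilon(x,y)$ be the distance, in the link of $v$, between the directions of the geodesics to $x$ and to $y$. It is bounded independently of $\varepsilon$. Using a fixed non-principal ultrafilter, put
$$d_v(x,y)=\frac2\pi\lim_n\alpha_v^{1/n}(x,y).$$
This is a $K$-invariant family of pseudometrics. Let $C_v$ be the associated metric space and $\pi_v$ the quotient map.

We claim that $d_v(x,y)$ is an integer. Each of the two geodesics begins with a straight segment from $v$ to one of finitely many vertices. So, up to sign and modulo $2\pi$, the angle $\alpha_v^\varepsilon(x,y)$ is the argument of one of finitely many non-zero real rational functions of $i\varepsilon$. Such a function is asymptotic to $c(i\varepsilon)^m$ with $c\in\mathbb R\setminus\{0\}$ and $m\in\mathbb Z$. Its argument therefore tends to a multiple of $\pi/2$, proving the claim.

Take $\theta=1$. Axiom (P1) is clear. If $d_v(x,y)>1$, then $d_v(x,y)\geqslant2$, so the angle at $v$ of the triangle $vxy$ has limit $\pi$. The angles of a CAT(0) triangle sum to at most $\pi$, so $d_x(v,y)=0$. This gives (P2+). Next let $U$ be a finite edge-connected union of triangles containing $x$ and $y$. If $v\notin U$, then $U$ lies beyond the side opposite to $v$ of a single triangle at $v$, so $d_v(x,y)\leqslant1$. This gives (P3).

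Finally, a non-trivial element $r\in R_v$ translates the link of $v$ through at least five consecutive corners, of which at least three are unmarked. Hence $d_v(x,rx)\geqslant3=3\theta$.
\end{proof}

\end{document}
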